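\documentclass{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\title{A direct proof of the localization formula for Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C20; Secondary 14M25}
\keywords{Cox rings, embedded varieties, toric hypersurfaces}

\begin{document}

\begin{abstract}
Herrera, Laface and Ugaglia expressed the Cox ring of a subvariety $X\subseteq Z$ with the same divisor class group as $Z$ as a finite intersection of localizations. We derive their formula from the definition of the Cox ring, by choosing an equation for each prime divisor of $X$ and applying Hartogs' theorem once. The same method yields their presentation of the Cox ring of an ample hypersurface in a toric variety from a dimension count, with no need to prove that the presented ring is integral or normal.
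\end{abstract}

\maketitle

\section*{Introduction}
The ground field $\mathbb K$ is algebraically closed of characteristic zero, and uncountable in statements about very general divisors. An open subset of a noetherian scheme is called \emph{big} if it contains every point of codimension at most one.

The problem of recovering the Cox ring of a subvariety from that of the ambient variety goes back to Hausen~\cite{hau}. This note gives a short proof of the answer found by Herrera, Laface and Ugaglia~\cite{hlu}.

Fix a normal variety $Z$ whose Cox ring $\mathcal R(Z)$ is finitely generated. Write $Z_0$ for its smooth locus and $p\colon\widehat Z\to Z$ for its characteristic space, which is open in $\overline Z=\Spec\mathcal R(Z)$. For a closed subvariety $\iota\colon X\hookrightarrow Z$ meeting $Z_0$, put
\[
X_0:=X\cap Z_0,\qquad U:=p^{-1}(X_0).
\]
The closures of $U$ in $\widehat Z$ and in $\overline Z$ are denoted by $\widehat X$ and $\tilde X$. Deleting from $\tilde X$ those components of $\tilde X\setminus\widehat X$ that have codimension one leaves an open subset $\tilde X_1$. All these sets carry the reduced structure, and the horizontal arrows below are dense open embeddings:
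\[
\begin{tikzcd}
U \arrow[r,hook] \arrow[d,"p"'] & \widehat X \arrow[r,hook] \arrow[d,"p"] & \tilde X_1 \arrow[r,hook] & \tilde X\\
X_0 \arrow[r,hook] & X
\end{tikzcd}
\]
The main theorem of~\cite{hlu} reads as follows.

\begin{introthm}[Herrera--Laface--Ugaglia]\label{thm:loc}
In this setting, let $X$ be normal with $\Gamma(X,\mathcal O_X^*)=\mathbb K^*$, and suppose that
\begin{enumerate}
\item $U$ is big in $\widehat X$;
\item $\tilde X_1$ is normal;
\item $\iota^*\colon\Cl(Z)\to\Cl(X)$ is bijective.
\end{enumerate}
Write $R=\mathcal R(Z)/I(\tilde X)$, and pick nonzero homogeneous generators $m_1,\dots,m_s\in R$ of the ideal of $\tilde X\setminus\tilde X_1$ (the single generator $1$ if this set is empty). Then $R$ is a domain and, as graded algebras,
\[
\mathcal R(X)\simeq R_{m_1}\cap\dots\cap R_{m_s}\subseteq\operatorname{Frac}(R).
\]
\end{introthm}

Condition (1) forces $X_0$ to be big in $X$, so that the map in (3) is defined.

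The proof in~\cite{hlu} has three stages. It quotes the case of a smooth ambient variety from~\cite{adhl}*{Cor.~4.1.1.2}, it extends that isomorphism of sheaves over the singular locus of $Z$ to show that $\widehat X$ is a characteristic space~\cite{hlu}*{Prop.~1.2}, and it then extends functions from $\widehat X$ to $\tilde X_1$. The theorem is applied in~\cites{alu,dl}, and Pollock, Ito and Szendr\H{o}i~\cite{pis} explain the appearance of localizations for hypersurfaces through \v Cech cochains.

Our proof is the chain
\[
\mathcal R(X)\simeq\Gamma(U,\mathcal O)=\Gamma(\tilde X_1,\mathcal O)=R_{m_1}\cap\dots\cap R_{m_s}.
\]
The middle stage is dropped, and no result on embedded varieties is quoted. The first isomorphism is known from~\cite{hau}*{Thm.~2.6} and~\cite{adhl}*{Cor.~4.1.1.2}, but we prove it directly. Hausen transports the divisors and relations defining the Cox sheaf from $Z$ to $X$, which requires divisors in good position with respect to $X$, and he uses Luna's slice theorem for the local structure of $U$. We start instead from the prime divisors of $X$. Each has a homogeneous equation on $U$, and the monomials in these equations supply both the isomorphism and the relations. The idea of recognizing a Cox sheaf through a map from a divisorial algebra is found in work of Bechtold~\cite{bec}; see also~\cite{dp}. In the language of Colliot-Th\'el\`ene and Sansuc~\cite{cts}, the first isomorphism expresses the compatibility of the type of a torsor with pullback.

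Working with $U$ also shortens the proof of the main application, \cite{hlu}*{Thm.~2}, which extends a theorem of Ottem~\cite{ott}.

\begin{introthm}[Herrera--Laface--Ugaglia]\label{thm:hyp}
Let $H$ be an ample Cartier divisor on a normal projective toric variety $\mathbb P$ of dimension $n\geq3$, with Cox ring $\mathbb K[T_1,\dots,T_r]$. Take $X\in|H|$ general; for $n=3$, take it very general and require $H+K_{\mathbb P}$ to be Cartier and base point free. Suppose that $V(T_1,T_2)$ is the only component of codimension two of the irrelevant locus. Let $d>0$ be the order of vanishing along it of the equation $f$ of $X$, and write
\[
f=\sum_{i=0}^d(-1)^if_iT_1^{d-i}T_2^i
\]
with summands homogeneous of degree $[H]$. If $V(T_1,T_2,f_0,\dots,f_d)$ has codimension $d+3$ in $\mathbb A^r$, then
\[
\mathcal R(X)\simeq
\frac{\mathbb K[T_1,\dots,T_r,S_1,\dots,S_d]}{\langle f_i+T_1S_i+T_2S_{i+1}\mid 0\leq i\leq d\rangle},
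\]
where $S_0=S_{d+1}=0$ and $\deg S_i=[H]-(d-i+1)\deg T_1-i\deg T_2$ for $1\leq i\leq d$.
\end{introthm}

In~\cite{hlu} this is deduced from Theorem~\ref{thm:loc}, after showing that $\widehat X$ is smooth, that $f$ is irreducible, that $\tilde X_1$ is normal, and that the displayed quotient is a normal domain. For ambient spaces with a factor $\mathbb P^1$, Denisi and Laface~\cite{dl}*{Prop.~4.1} replace the last of these steps by a depth argument, while still passing through Theorem~\ref{thm:loc} and the normality of $\tilde X_1$. We also use depth in place of normality, but along the whole complement of $U$, and then none of the four verifications is needed.

Section~\ref{sec:loc} collects the standard facts we use and proves Theorem~\ref{thm:loc}. Section~\ref{sec:hyp} proves Theorem~\ref{thm:hyp}.

\section{Cox rings and big open subsets}\label{sec:loc}

\subsection{Cox Sheaves and Cox Rings}
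Consider a normal variety $X$ with $\Gamma(X,\mathcal O^*)=\mathbb K^*$ and finitely generated class group. Take a group $K$ of Weil divisors mapping onto $\Cl(X)$, with kernel $K^0$, and a homomorphism $\chi\colon K^0\to\mathbb K(X)^*$ with $\operatorname{div}\chi(D)=D$. Regard $\chi(D)$ as a section of $\mathcal O_X(-D)$. The Cox sheaf and the Cox ring are
\[
\mathcal R_X=\Bigl(\bigoplus_{D\in K}\mathcal O_X(D)\Bigr)\Big/\langle 1-\chi(D)\mid D\in K^0\rangle,
\qquad
\mathcal R(X)=\Gamma(X,\mathcal R_X).
\]
Up to isomorphism they are independent of $K$ and $\chi$, and the projection identifies $\mathcal O_X(D)$ with the component $\mathcal R_{X,[D]}$ of degree $[D]$; see~\cite{adhl}*{\S\S1.4.2--1.4.3}. In particular, $\mathcal R_X$ has the same sections on $X$ as on any big open subset. The Cox ring is a domain~\cite{adhl}*{Thm.~1.5.1.1}; we need this only in order to speak of $\operatorname{Frac}(R)$.

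The characteristic space of $Z$ is $\widehat Z=\Spec_Z\mathcal R_Z$. The map $p$ is a good quotient by the quasitorus $\Spec\mathbb K[\Cl(Z)]$, so it is surjective and takes invariant closed subsets to closed subsets~\cite{adhl}*{\S1.2.3 and Con.~1.6.3.1}.

By \emph{Hartogs' theorem} we mean the following case of~\cite{ega}*{Thm.~5.10.5}: if a noetherian scheme $Y$ is normal or Cohen--Macaulay and $V\subseteq Y$ is big, then restriction $\Gamma(Y,\mathcal O)\to\Gamma(V,\mathcal O)$ is bijective.

\subsection{Subvarieties}
We return to the notation of the introduction, with $X$ normal and $\Gamma(X,\mathcal O^*)=\mathbb K^*$. When $X_0$ is big in $X$, the map $\iota^*$ is restriction of line bundles,
\[
\Cl(Z)=\operatorname{Pic}(Z_0)\longrightarrow\operatorname{Pic}(X_0)\subseteq\Cl(X_0)=\Cl(X).
\]

\begin{proposition}\label{pro:U}
The ideal sheaf of $U$ in $p^{-1}(Z_0)$ is generated by that of $X_0$ in $Z_0$. If $X_0$ is big in $X$ and $\iota^*$ is bijective, then $\mathcal R(X)\simeq\Gamma(U,\mathcal O)$ as graded algebras.
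\end{proposition}

\begin{proof}
On the smooth variety $Z_0$ the sheaves $\mathcal R_{Z,w}$ are invertible, and the products $\mathcal R_{Z,w}\otimes\mathcal R_{Z,w'}\to\mathcal R_{Z,w+w'}$ are isomorphisms. A local generator $u$ of $\mathcal R_{Z,w}$ is therefore a unit. So a section $au$, with $a\in\mathcal O_{Z_0}$, vanishes on $U$ exactly when $a$ vanishes on $p(U)=X_0$. As $U$ is invariant, its ideal is homogeneous, and the first claim follows. Thus
\[
p_*\mathcal O_U=\bigoplus_{w\in\Cl(Z)}\mathcal L_w,
\]
where $\mathcal L_w:=\mathcal R_{Z,w}|_{X_0}$ is a line bundle of class $\iota^*w$, and multiplication identifies $\mathcal L_w\otimes\mathcal L_{w'}$ with $\mathcal L_{w+w'}$.

For the second claim, identify the class groups through $\iota^*$. For every prime divisor $E$ of $X_0$, choose a section $s_E$ of $\mathcal L_{[E]}$ with divisor $E$. For $D=\sum a_EE$, the monomial $s_D:=\prod s_E^{a_E}$ is a rational section of $\mathcal L_{[D]}$ with divisor $D$. Hence
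\begin{equation}\label{eq:iso}
\mathcal O_{X_0}(D)\longrightarrow\mathcal L_{[D]},\qquad g\longmapsto gs_D,
\end{equation}
is an isomorphism. Since $s_{D+D'}=s_Ds_{D'}$, these maps add up to a homomorphism of algebras $\bigoplus_{D\in K}\mathcal O_{X_0}(D)\to p_*\mathcal O_U$.

If $D\in K^0$, then $s_D$ is a rational function with divisor $D$, so we may take $\chi(D):=s_D$. The homomorphism then sends $1-\chi(D)$ to $1-s_Ds_{-D}=0$. It induces a map $\mathcal R_X|_{X_0}\to p_*\mathcal O_U$, which in degree $[D]$ is the isomorphism~\eqref{eq:iso}. Taking sections over the big open subset $X_0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We first check, as in~\cite{hlu}, that $X_0$ is big in $X$. The set $p(\widehat X)$ is closed and has $X_0$ as a dense subset, so it equals $X$. Suppose that a prime divisor of $X$ misses $X_0$, and take an equation for it near its generic point. The pullback of this equation to $\widehat X$ has a nonempty zero set disjoint from $U$. By Krull's principal ideal theorem, this contradicts (1).

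Proposition~\ref{pro:U} now gives $\mathcal R(X)\simeq\Gamma(U,\mathcal O)$. As $U$ is dense in $\tilde X=\Spec R$, this ring contains $R$, which is therefore a domain. By (1) and the definition of $\tilde X_1$, the set $U$ is big in $\tilde X_1$. The latter is normal by (2), and it is the union of the open sets $\Spec R_{m_i}$. Hartogs' theorem gives
\[
\Gamma(U,\mathcal O)=\Gamma(\tilde X_1,\mathcal O)=R_{m_1}\cap\dots\cap R_{m_s}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:CM}
Under the hypotheses of Proposition~\ref{pro:U}, Hartogs' theorem likewise gives $\mathcal R(X)\simeq C$ for every Cohen--Macaulay ring $C$ whose spectrum contains $U$ as a big open subscheme. One need not know beforehand that $C$ is reduced, integral or normal.
\end{remark}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

The class group of $X$ is obtained from the same Lefschetz theorems as in~\cite{hlu}. Let $H$ be an ample, base point free Cartier divisor on a normal projective variety $Z$. Ravindra and Srinivas proved that $\Cl(Z)\to\Cl(X)$ is bijective in the following cases:
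\begin{itemize}
\item $\dim Z\geq4$ and $X\in|H|$ is general~\cite{rs}*{Thm.~1};
\item $Z$ is a threefold with rational singularities, $H$ is very ample, $\omega_Z(H)$ is globally generated, and $X\in|H|$ is very general~\cite{rs2}*{Thm.~1}.
\end{itemize}
These cover the pairs $(\mathbb P,H)$ of Theorem~\ref{thm:hyp}. Indeed, toric varieties have rational singularities, and ample Cartier divisors on projective toric varieties are base point free. On a Gorenstein projective toric threefold, an ample $H$ with $H+K_{\mathbb P}$ base point free is very ample~\cite{ko}*{Prop.~1}.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By Bertini's theorem $X$ is a normal variety, and $X_0$ is big in it because $X$ contains no component of the singular locus of $\mathbb P$. So Proposition~\ref{pro:U} applies with $Z=\mathbb P$. Put $g_i:=f_i+T_1S_i+T_2S_{i+1}$ and consider the schemes
\[
F:=V(f)\subseteq\mathbb A^r,\qquad Y:=V(g_0,\dots,g_d)\subseteq\mathbb A^{r+d}.
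\]
We show that $U$ is open in $Y$, with complement of dimension at most $r-3$.

Let $W:=\mathbb A^r\setminus p^{-1}(\mathbb P_0)$. Locally over $\mathbb P_0$, the function $f$ is a unit times an equation of $X$. By the first claim of Proposition~\ref{pro:U}, $U=F\setminus W$ as schemes; in particular $\dim U=r-1$. Since $\mathbb P$ is smooth along its orbits of codimension at most one, at least two coordinates vanish at each point of $W$, so $\dim W\leq r-2$. A component of $W$ of dimension $r-2$ other than $V(T_1,T_2)$ meets $\widehat{\mathbb P}$, by the hypothesis on the irrelevant locus. As $H$ is base point free, a general $f$ does not vanish identically on such a component. Thus $U$ is open in $F\setminus V(T_1,T_2)$, with complement of dimension at most $r-3$.

Next we eliminate the $S_i$ as in~\cite{hlu}, using the telescoping identity
\[
\sum_{i=0}^d(-1)^iT_1^{d-i}T_2^i\,g_i=f.
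\]
Where $T_2$ is invertible, $g_0,\dots,g_{d-1}$ can be solved in turn for $S_1,\dots,S_d$. Where $T_1$ is invertible, $g_d,\dots,g_1$ can be solved in turn for $S_d,\dots,S_1$. In both cases the identity turns the remaining equation into $f=0$. Hence projection to $\mathbb A^r$ is an isomorphism of schemes $Y\setminus V(T_1,T_2)\simeq F\setminus V(T_1,T_2)$. The rest of $Y$ is
\[
Y\cap V(T_1,T_2)=V(T_1,T_2,f_0,\dots,f_d)\times\mathbb A^d,
\]
of dimension $r-(d+3)+d=r-3$. So $U$ is open in $Y$ and $\dim(Y\setminus U)\leq r-3$.

It follows that $Y$ has dimension $r-1$. Being cut out by $d+1$ equations in $\mathbb A^{r+d}$, it is a complete intersection, hence Cohen--Macaulay of pure dimension $r-1$, and $U$ is big in it. Remark~\ref{rem:CM} gives $\mathcal R(X)\simeq\Gamma(Y,\mathcal O)$, which is the required presentation. The stated degrees make the $g_i$ homogeneous and the projection equivariant, so the isomorphism is graded.
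\end{proof}

\end{document}
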